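\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\RR{\mathcal{R}}
\def\EE{\mathscr{E}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}
\def\sS{\mathsf{S}}
\def\sZ{\mathsf{Z}}
\def\BMO{\operatorname{BMO}}

\begin{document}

\title{Dyadic analysis of entangled singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{Entangled singular integrals, $T1$ theorem, Dyadic representation, Singular Brascamp--Lieb inequalities, Bellman functions}

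\begin{abstract}
We prove the $T1$ theorem for entangled multilinear singular integrals with standard Calder\'on--Zygmund kernels. The earlier theorems of Kova\v{c}--Thiele and Stip\v{c}i\'c apply to perfect dyadic kernels. The first main result treats every complete $r$-partite hypergraph with at least two vertices in each class. The associated form is bounded on a product of Lebesgue spaces if and only if (H1) it is weakly bounded, and (H2) $T_e1 \in \mathrm{BMO}(\mathbb{R}^r)$ for every edge $e$. The second main result is the same characterization for arbitrary bipartite graphs. As a consequence, the singular Brascamp--Lieb inequality for the cube extends to all these complete hypergraphs. The tools are a multi-parameter dyadic representation whose coefficients decay with the eccentricity of rectangles, and a truncated Bellman function which bounds entangled shifts linearly in their complexity.
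\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main results}
A multilinear singular integral is called \emph{entangled} when its arguments share some of their variables. The basic example is
\begin{equation}\label{square}
\mathrm{p.v.}\int_{\R^4} K(x_1,x_2,y_1,y_2) \prod_{i,j=1}^2 F_{ij}(x_i,y_j) \, dx \, dy,
\end{equation}
where $K$ is singular on $\{x_1=x_2,\, y_1=y_2\}$. This paper determines when such forms are bounded. Three circumstances lead to the question.
\begin{itemize}
\item Entangled forms govern the two-dimensional bilinear Hilbert transform in a degenerate case \cite{DeT, K12}, ergodic averages for commuting transformations \cite{DKST}, and patterns in sets of positive density \cite{DK}.

\item Kova\v{c} and Thiele \cite{KT} proved a $T1$ theorem for them, and Stip\v{c}i\'c \cite{St} extended it to hypergraphs. Both results require a perfect dyadic kernel, that is, one which is constant on dyadic cubes off the diagonal. To the best of our knowledge, the case of standard kernels has remained open, even for \eqref{square}.

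\item Cao and Yabuta \cite{CY} obtained a compact $T1$ theorem on product spaces by keeping track of an additional decay in the coefficients of a multilinear bi-parameter dyadic representation. The same strategy applies here with a different decay. An entangled form must be expanded in each coordinate separately, but its kernel has only one parameter, and so the coefficients decay with the eccentricity of the rectangles.
\end{itemize}

Let $r \ge 2$, and let $V$ be the disjoint union of finite \emph{classes} $V_1,\dots,V_r$ with $n_j:=|V_j| \ge 2$. Let $\EE \subset V_1 \times \dots \times V_r$ be a set of \emph{edges} such that every vertex lies in some edge. For $x \in \R^V$ and $e \in \EE$, write $x_e := (x_{e_1},\dots,x_{e_r})$. To functions $\vec F=(F_e)_{e \in \EE}$ on $\R^r$ we attach the product
\[
\Pi(x)=\Pi_{\vec F}(x) := \prod_{e \in \EE} F_e(x_e).
\]
Our first main result concerns complete hypergraphs.

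\begin{theorem}\label{thm:main}
Let $\EE=V_1 \times \dots \times V_r$ and $d_e = d := |\EE|/\min_j n_j$. Let $\Lambda$ be an entangled singular integral (cf. Definition {\rm\ref{def:SI}}) such that
\begin{enumerate}
\item[\rm (H1)] $\Lambda$ is weakly bounded (cf. Definition {\rm\ref{def:WBP}}),
\item[\rm (H2)] $T_e1 \in \BMO(\R^r)$ for every $e \in \EE$ (cf. Definition {\rm\ref{def:T1}}).
\end{enumerate}
Then, for all $p_e \in (d_e,\infty]$ with $\sum_e 1/p_e=1$ and all step functions $F_e$,
\begin{equation}\label{bound}
|\Lambda(\Pi_{\vec F})| \lesssim \prod_{e \in \EE} \|F_e\|_{L^{p_e}(\R^r)}.
\end{equation}
Conversely, if \eqref{bound} holds for one choice of $p_e \in (1,\infty)$ with $\sum_e 1/p_e=1$, then {\rm (H1)} and {\rm (H2)} hold.
\end{theorem}

The range is not empty, because $\sum_e 1/d_e=\min_j n_j>1$. For \eqref{square} it is $2<p_e \le \infty$.

Two obstacles separate Theorem \ref{thm:main} from its dyadic model. First, a classical singular integral is a perfect dyadic one plus a bounded error \cite{AY}, but that reduction is not available here. For a perfect dyadic kernel in \eqref{square}, the functions $T_{11}1$ and $T_{12}1$ have the same pairing with $h_I \otimes \mathbf 1_J$ for every dyadic square $I \times J$, where $h_I$ is the Haar function. Standard kernels obey no such identity. Second, one needs entangled shifts of high complexity. Their Bellman function grows faster than the averages controlled by a stopping time, so the direct argument loses a factor exponential in the complexity.

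Our second main result removes completeness when $r=2$, which is the setting of \cite{KT}. For a connected component $c$ of a bipartite graph $\EE$, let $\EE_c$ be its set of edges and $N(c)$ the size of its larger class. For $e \in \EE_c$, put
\begin{equation}\label{de}
d_e=d(c):=
\begin{cases}
\max\{N(c),2\}, & \text{if $c$ is complete or } |\EE_c|=N(c)+1,\\
N(c)+1, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:graph}
Let $r=2$ and $|\EE| \ge 3$. Then $\sum_e 1/d_e>1$, and both assertions of Theorem {\rm\ref{thm:main}} hold for $\EE$ with the numbers \eqref{de}.
\end{theorem}

The only excluded graph consists of two disjoint edges, and this is the case of David and Journ\'e \cite{DJ}.

Theorem \ref{thm:main} has new consequences even for convolution kernels. Fix an edge $o$, let $m:=\sum_j (n_j-1)$, and define $\mathfrak p:\R^V \to \R^m$ by $\mathfrak p x:=(x_v-x_{o_j})_{j,\, v \in V_j \setminus \{o_j\}}$.

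\begin{corollary}\label{cor:BL}
Let $\EE$, $d$ be as in Theorem {\rm\ref{thm:main}}, and let $p_e \in (d,\infty]$ with $\sum_e 1/p_e=1$. Suppose that $\mathcal K \in L^1(\R^m) \cap C^1(\R^m \setminus \{0\})$ satisfies $|\mathcal K(t)| \le |t|^{-m}$, $|\nabla \mathcal K(t)| \le |t|^{-m-1}$, and $\|\widehat{\mathcal K}\|_\infty \le 1$. Then, for all step functions $F_e$,
\[
\bigg|\int_{\R^V} \mathcal K(\mathfrak p x) \prod_{e \in \EE} F_e(x_e) \, dx \bigg| \lesssim \prod_{e \in \EE} \|F_e\|_{L^{p_e}},
\]
with a constant independent of $\mathcal K$.
\end{corollary}

For the cube, $n_1=\dots=n_r=2$, such bounds are due to Durcik \cite{D15, D17} when $r=2$, and to Durcik--Thiele \cite{DT} and Durcik--Slav\'ikov\'a--Thiele \cite{DST} in general. In that case our range $p_e>2^{r-1}$ is the one in \cite{DST}. We do not claim that our ranges are optimal, and we give no characterization for incomplete hypergraphs with $r \ge 3$.

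\subsection{Outline of the proof of Theorem \ref{thm:main}}
The argument rests on two statements, both valid in the setting of either main theorem. The first comes from an $r$-parameter dyadic expansion.

\begin{theorem}\label{thm:repre}
Assume {\rm (H1)} and {\rm (H2)}, and let $\delta$ be the H\"older exponent of the kernel. For non-negative step functions $F_e$,
\[
|\Lambda(\Pi_{\vec F})| \lesssim \sum_{L \ge 1} 2^{-\delta L/2} \sup \mathbf S^L(\vec F) + \sup \mathbf P_b(\vec F).
\]
The suprema run over all dyadic grids $\D$, all shift forms of complexity $L$, and all paraproduct forms with $\|b\|_{\BMO(\D)} \le 1$ (cf. Definitions {\rm\ref{def:shift}} and {\rm\ref{def:para}}).
\end{theorem}

The second bounds the model forms. Let $\M:=M_1 \cdots M_r$, where $M_j$ is the Hardy--Littlewood maximal operator in the $j$-th coordinate of $\R^r$. Given $\theta>1$ and $F_e \ge 0$, set
\[
F_e^*:=\big(\M(F_e^{d_e})\big)^{\theta} \quad\text{and}\quad \mathcal N(\vec F):=\int_{\R^r} \prod_{e \in \EE} (\M F_e^*)^{\frac{1}{\theta d_e}}.
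\]

\begin{theorem}\label{thm:dyadic}
For every $\theta>1$ and all non-negative step functions $F_e$,
\[
\mathbf S^L(\vec F) \lesssim L \, \mathcal N(\vec F) \quad\text{and}\quad \mathbf P_b(\vec F) \lesssim \|b\|_{\BMO(\D)} \, \mathcal N(\vec F),
\]
uniformly over all grids and all shift and paraproduct forms.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:graph}}
If a pair $(u,v) \in V_1 \times V_2$ is not an edge, there is no $\BMO$ hypothesis to control its paraproduct. The decay in eccentricity turns that paraproduct into a convergent series of shift forms. These are reduced to the complete case by duplicating a vertex, in the spirit of \cite{KT}.

\subsection{Historical overview}
The twisted paraproduct arose in the work of Demeter and Thiele \cite{DeT} and was bounded by Kova\v{c} \cite{K12}. His telescoping method became a Bellman function technique for dyadic forms on bipartite graphs in \cite{K11}, and it underlies \cite{KT, St}. Section \ref{sec:forms} builds on this method. The monotonicity used there is known in combinatorics as the step Sidorenko property \cite{KMPW}. What we add is the truncation of the Bellman function.

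Dyadic representation goes back to Hyt\"onen \cite{Hy}. Its bi-parameter and bilinear bi-parameter versions are due to Martikainen \cite{Ma} and Li--Martikainen--Vuorinen \cite{LMV}, on which \cite{CY} is based. From Grau de la Herr\'an--Hyt\"onen \cite{GH} we take the finitary random grids and the notion of goodness at a single scale. Our splitting into shifts and paraproducts within one class follows Airta--Martikainen--Vuorinen \cite{AMV}. The linear $T1$ theorem is now known for Dini kernels \cite{Li}; we make no attempt to lower the regularity.

\subsection{Structure of the paper}
Sections \ref{sec:pre} and \ref{sec:SI} contain notation and definitions, and Section \ref{sec:aux} collects auxiliary estimates. For complete hypergraphs, Theorem \ref{thm:repre} is proved in Section \ref{sec:repre} and Theorem \ref{thm:dyadic} in Section \ref{sec:forms}. Section \ref{sec:graph} extends both to bipartite graphs. The main results are deduced in Section \ref{sec:proofs}.

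\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item We write $[r]:=\{1,\dots,r\}$, and $|x|$ is the $\ell^\infty$ norm.
\item A \emph{box} is a product of intervals $[a,b)$ with dyadic rational endpoints. A \emph{step function} is a finite linear combination of indicators of boxes.
\item Averages are denoted by $\langle f \rangle_P=\fint_P f$.
\item For a box $P=I_1 \times \dots \times I_r \subset \R^r$, let $P^\square:=\prod_j I_j^{V_j} \subset \R^V$.
\item For $\emptyset \ne B \subset [r]$, let $X_B:=\prod_{j \in B} \R^{V_j}$ and $m_B:=\sum_{j \in B}(n_j-1)$. On $X_B$ define
\[
\rho_B(x):=\max_{j \in B} \max_{u,v \in V_j}|x_u-x_v|, \qquad \Omega_k^B:=2^{km_B}(1+2^k\rho_B)^{-m_B-\delta}.
\]
The index $B$ is omitted when $B=[r]$. The \emph{diagonal} is $\{\rho=0\}$.
\item Implicit constants may depend on $\EE$, $\delta$, $\theta$, the exponents, and the constants in the hypotheses.
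\end{itemize}
If one variable of each class is fixed, the integral of $\Omega_k$ in the other $m$ variables is a constant independent of $k$ and of the fixed variables.

\subsection{Dyadic grids}
Fix $N_0 \in \Z$. Let $\omega_l^j$, for $j \in [r]$ and $l \le N_0$, be independent and uniform in $\{0,1\}$. The intervals of \emph{generation} $k \in \Z$ in the $j$-th coordinate are
\[
\D_k^j:=\Big\{2^{-k}[p,p+1)+\sum_{k<l \le N_0} 2^{-l}\omega_l^j : p \in \Z\Big\}.
\]
Any such system $\D$ is called a dyadic grid. The grid $\D^j$ is used for all the variables $x_v$, $v \in V_j$. A \emph{cell} of generation $k$, in $\R^r$ or in $X_B$, is a product of intervals of generation $k$. The space $\BMO(\D)$ is defined by means of the cells in $\R^r$.

For $a \in \Z^r$, let $\RR_k^a$ be the set of rectangles $I_1 \times \dots \times I_r$ with $I_j \in \D_{k+a_j}^j$, and let $\RR^a:=\bigcup_k \RR_k^a$. Two members of $\RR^a$ are nested or disjoint. Define measures on $\R^{V_j}$ and $\R^V$ by
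\[
\int \Psi \, d\mu_k^j:=\sum_{I \in \D_k^j}|I| \fint_{I^{V_j}} \Psi, \qquad \mu_k:=\mu_k^1 \otimes \dots \otimes \mu_k^r.
\]
Every one-variable marginal of $\mu_k^j$ is Lebesgue measure.

\subsection{Averaging operators}
Let $E_k^v$ be the conditional expectation of generation $k$ in the variable $x_v$, and $\Delta_k^v:=E_{k+1}^v-E_k^v$. A set of vertices as a superscript denotes the product over that set. The corresponding operators in the $j$-th coordinate of $\R^r$ are $E_k^{(j)}$ and $\Delta_k^{(j)}$, and $E_k:=\prod_j E_k^{(j)}$.

For $u \in V_j$, let $\sC_k^u \Psi$ be the average of $\Psi$ over $x_v \in I$, $v \in V_j \setminus \{u\}$, where $x_u \in I \in \D_k^j$. Within the class $V_j$, this function depends only on $x_u$. Note that $\sC_k^u$ commutes with $E_l^u$ for $l \ge k$. Put
\[
\sE_k^j:=E_k^{V_j}, \quad \sP_k^u:=\sC_k^u\Delta_k^u, \quad \sP_k^j:=\sum_{u \in V_j}\sP_k^u, \quad \sS_k^j:=\sE_{k+1}^j-\sE_k^j-\sP_k^j.
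\]
Fix $o \in \EE$. The operator $\sD_j$ replaces every variable $x_v$, $v \in V_j$, by $x_{o_j}$, and $\sD_B:=\prod_{j \in B}\sD_j$. Operators acting on different classes commute.

A \emph{time} is a pair $\sigma=(k,i) \in \Z \times [r]$. Times are ordered lexicographically. Let $\sigma_j$ be the least $l$ with $(l,j) \ge \sigma$. Thus $\sigma_j=k+1$ for $j<i$, and $\sigma_j=k$ for $j \ge i$. Set
\[
\sE_\sigma^B:=\prod_{j \in B}\sE_{\sigma_j}^j, \qquad \sP_\sigma^B:=\prod_{j \in B}\sum_{l \ge \sigma_j}\sP_l^j.
\]
Empty products are the identity.

\section{Entangled singular integrals}\label{sec:SI}

\begin{definition}\label{def:SI}
An \emph{entangled singular integral} is a linear functional $\Lambda$ on the step functions on $\R^V$ such that $\Lambda(\mathbf 1_U)=\int_U K$ for every box $U$ disjoint from the diagonal. Here, for some $\delta \in (0,1)$,
\[
|K(x)| \lesssim \rho(x)^{-m}, \qquad |K(x)-K(x')| \lesssim \frac{|x-x'|^\delta}{\rho(x)^{m+\delta}} \quad\text{if } |x-x'| \le \frac{\rho(x)}{4}.
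\]
\end{definition}

The integral converges absolutely by Lemma \ref{lem:box} below.

\begin{definition}\label{def:WBP}
$\Lambda$ is \emph{weakly bounded} if $|\Lambda(\mathbf 1_{Q^\square})| \lesssim |Q|$ for every box $Q \subset \R^r$ which is a cube.
\end{definition}

\begin{definition}\label{def:T1}
For a step function $f$ on $\R^r$ with integral zero, let
\[
\langle T_e1,f \rangle:=\lim_U \Lambda\big(f(x_e)\mathbf 1_U(x_{V \setminus e})\big),
\]
where the boxes $U$ exhaust $\R^{V \setminus e}$. We write $T_e1 \in \BMO(\R^r)$ if $\langle T_e1,f \rangle=\int b_e f$ for some $b_e \in \BMO(\R^r)$ and all such $f$.
\end{definition}

The limit exists and is independent of the exhaustion. Indeed, suppose that $f$ is supported in a cube $\prod_j I_j$, and let $U_0:=\prod_j (9I_j)^{V_j \setminus \{e_j\}}$. The H\"older condition gives
\begin{equation}\label{tail}
\int_{U_0^c}\bigg|\int K(x)f(x_e) \, dx_e\bigg| \, dx_{V \setminus e} \lesssim \|f\|_{L^1}.
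\end{equation}

\begin{definition}\label{def:shift}
Let $a \in \Z^r$ and $L \ge 1$. Let $u \ne v$ be two vertices of the same class or, if $L=1$, any two vertices lying in no common edge. A \emph{shift form of complexity $L$} is
\[
\mathbf S^L(\vec F):=\sum_{P \in \RR^a}|P|\fint_{P^\square}|\partial^u\partial^v\Pi_{\vec F}|.
\]
Here $\partial^u=\partial_s^u:=E_{s+L}^u-E_s^u$, where $2^{-s}$ is the length of the side of $P$ corresponding to the class of $u$.
\end{definition}

\begin{definition}\label{def:para}
Let $i \in [r]$, $A \subset [r] \setminus \{i\}$, and $e \in \EE$. For $k \in \Z$ and $\sigma=(k,i)$, put
\[
\sQ_k:=\Delta_k^{(i)}\prod_{j \in A}\big(1-E_{\sigma_j}^{(j)}\big)\prod_{j \notin A \cup \{i\}}E_{\sigma_j}^{(j)},
\qquad
\Psi_k:=\Delta_k^{e_i}\prod_{j=1}^r \sC_{\sigma_j}^{e_j}\Pi_{\vec F},
\]
and regard $\Psi_k$ as a function of $x_e \in \R^r$. A \emph{paraproduct form} with symbol $b$ is
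\[
\mathbf P_b(\vec F):=\sum_{k \in \Z}\int_{\R^r}|\sQ_k b|\,|\Psi_k|.
\]
\end{definition}

When $A \ne \emptyset$, the function $\sQ_k b$ contains arbitrarily fine scales of $b$. Such paraproducts do not occur for perfect dyadic kernels.

\section{Auxiliary results}\label{sec:aux}

\subsection{Some integral estimates}

\begin{lemma}\label{lem:box}
Let $U \subset X_B$ be a box with sides at most $\ell$ on which $\rho_B>0$. Then $\int_U \rho_B^{-m_B-\varepsilon} \lesssim \ell^{|B|-\varepsilon}$ for $\varepsilon \in \{0,\delta\}$.
\end{lemma}

\begin{proof}
In some class $V_j$, $j \in B$, two sides of $U$ are disjoint. Let $c$ be a point separating them. For $x \in U$, the point $c$ lies in the convex hull of $\{x_v:v \in V_j\}$, so that $|x_v-c| \le \rho_B(x)$ for all $v \in V_j$. Hence
\[
|\{x \in U:\rho_B(x) \le t\}| \lesssim t^{m_B+1}\ell^{|B|-1}.
\]
Sum over $t=2^{-p}\ell$, $p \ge 0$, using $\varepsilon<1$. On $\{\rho_B>\ell\}$ use $|U| \le \ell^{m_B+|B|}$.
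\end{proof}

Let $H_k$ be the function on $\R^V$ which equals $\Lambda(\mathbf 1_U)/|U|$ on each cell $U$ of generation $k$. Set $K_k:=H_{k+1}-H_k$, so that $E_k^V K_k=0$.

\begin{lemma}\label{lem:K}
Under {\rm (H1)} and {\rm (H2)}, we have $|H_k| \lesssim 2^{km}$, $|K_k| \lesssim \Omega_k$, and
\begin{equation}\label{marg}
\int K_k \, dx_{V \setminus e}=(E_{k+1}-E_k)b_e, \qquad e \in \EE.
\end{equation}
\end{lemma}

\begin{proof}
A cell which meets the diagonal has the form $Q^\square$. The bound for $H_k$ follows from (H1) on these cells, and from Lemma \ref{lem:box} on the others. It gives the bound for $K_k(x)$ when $\rho(x) \le 2^{3-k}$. Otherwise, both $H_k(x)$ and $H_{k+1}(x)$ differ from $K(x)$ by $O(2^{-k\delta}\rho(x)^{-m-\delta})$.

Both sides of \eqref{marg} are constant on cells of generation $k+1$ and are annihilated by $E_k$. So it is enough to test against a step function $f$ with the same two properties. If the box $U$ is a union of cells of generation $k$, then $\int K_k f(x_e)\mathbf 1_U=\Lambda(f(x_e)\mathbf 1_U)$. Now let $U$ exhaust $\R^{V \setminus e}$.
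\end{proof}

The next lemma provides the decay in eccentricity.

\begin{lemma}\label{lem:ecc}
Let $[r]$ be the disjoint union of non-empty sets $A$ and $B$, and let $l \ge k$. Suppose that $\Phi$ depends on only one variable from each class $V_j$, $j \in A$. Suppose also that, as a function on $X_B$, it is constant on cells of generation $k+1$ and vanishes on those which meet $\{\rho_B=0\}$. Then
\[
\int \Omega_l|\Phi| \lesssim 2^{-\delta(l-k)}\int \Omega_k|\Phi|.
\]
\end{lemma}

\begin{proof}
Integrating $\Omega_l$ in the $m_A$ variables absent from $\Phi$ produces a function comparable to $\Omega_l^B$, and likewise for $\Omega_k$. Let $U \subset X_B$ be a cell of generation $k+1$ on which $\rho_B>0$. Then
\[
\int_U \Omega_l^B \le 2^{-\delta l}\int_U \rho_B^{-m_B-\delta} \lesssim 2^{-\delta(l-k)}\int_U \Omega_k^B.
\]
The last inequality holds pointwise if $\rho_B \ge 2^{-k}$ on $U$. Otherwise $\int_U\Omega_k^B \simeq 2^{-k|B|}$, and it follows from Lemma \ref{lem:box}.
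\end{proof}

\begin{lemma}\label{lem:good}
Let $k \le N_0$, and let $\Phi$ be a random function depending only on the $\omega_l^j$ with $l>k$. Then
\[
\mathbb E_\omega\int \Omega_k|\Phi| \lesssim \sum_{\kappa \ge 2}2^{-\delta\kappa}\,\mathbb E_\omega\|\Phi\|_{L^1(\mu_{k-\kappa})}.
\]
\end{lemma}

\begin{proof}
We have $\Omega_k \lesssim \sum_{\kappa \ge 2}2^{-\delta\kappa}2^{(k-\kappa)m}\mathbf 1_{\{\rho \le 2^{\kappa-2-k}\}}$. Condition on the $\omega_l^j$ with $l>k$, and let $\rho(x) \le 2^{\kappa-2-k}$. At most $2^{\kappa-2}$ endpoints of $\D_k^j$ separate the points $x_v$, $v \in V_j$. Each is an endpoint of $\D_{k-\kappa}^j$ with probability $2^{-\kappa}$. So, with probability at least $(3/4)^r$, the point $x$ lies in $Q^\square$ for a cell $Q$ of generation $k-\kappa$. There $\mu_{k-\kappa}$ has density $2^{(k-\kappa)m}$.
\end{proof}

\subsection{Estimates within one class}
We now work on $\R^{V_j}$, omit the index $j$, and write $\|\cdot\|_t$ for the norm of $L^1(\mu_t^j)$. By the triangle inequality and Fubini's theorem, every function $\Psi$ satisfies
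\begin{equation}\label{passive}
\begin{aligned}
&\|\sC_s^u\Delta_l^u\Psi\|_t=\|\sD\sC_s^u\Delta_l^u\Psi\|_t \le 2\|\Psi\|_s &&(s \le l,\ t \in \Z),\\
&\|\sD\sE_s\Psi\|_t \le \|\Psi\|_s &&(t \in \Z),\\
&\|\sE_s\Psi\|_t \le \|\Psi\|_t &&(t \le s).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:active}
Let $\Psi=\prod_{v \in V_j}G_v(x_v)$ with $G_v \ge 0$. Let $L \ge 1$ and $\mathfrak e_s:=\sum_{u \ne v}\|\partial_s^u\partial_s^v\Psi\|_s$. Then
\begin{align}
\label{act1}
\|(\sC_{s+1}^u-\sC_s^u)\Delta_l^u\Psi\|_t &\lesssim \mathfrak e_s &&(s<l<s+L,\ t \in \Z),\\
\label{act2}
\|\sS_k\Psi\|_t+\|\sD\sS_k\Psi\|_t &\lesssim \sum_{s=t}^k \mathfrak e_s &&(t \le k<t+L).
\end{align}
\end{lemma}

\begin{proof}
For $I \in \D_s$ and $s \le l<s+L$, the $L^1(I)$ norms of $\Delta_lG$ and $(E_l-E_s)G$ are at most $2\|\partial_sG\|_{L^1(I)}$. We use this in both parts.

The function in \eqref{act1} is the function of $x_u$ given by
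\[
\Delta_lG_u \cdot \Big(\prod_{v \ne u}E_{s+1}G_v-\prod_{v \ne u}E_sG_v\Big).
\]
Since $E_{s+1}G_v \le 2E_sG_v$, the bracket is $O\big(\sum_{v \ne u}|\Delta_sG_v|\prod_{w \ne u,v}\langle G_w \rangle_I\big)$ on $I \in \D_s$. As $|\Delta_sG_v|$ is constant on $I$, this proves \eqref{act1}.

Write $\hat u:=V_j \setminus \{u\}$. On the support of $\mu_t^j$ we have $E_t^{\hat u}=\sC_t^u$. Expanding $\sE_{k+1}=\prod_v(E_k^v+\Delta_k^v)$, we find that on this support
\[
\sS_k=\sum_{|W| \ge 2}\Delta_k^WE_k^{V_j \setminus W}+\sum_u\Delta_k^u\big(E_k^{\hat u}-E_t^{\hat u}\big)-\sum_u\sum_{s=t}^{k-1}(\sC_{s+1}^u-\sC_s^u)\Delta_k^u.
\]
Telescope $E_k^{\hat u}-E_t^{\hat u}$ one vertex at a time. Every term of the first two sums then has differences in two variables, and contributes $O(\mathfrak e_t)$. The third sum is covered by \eqref{act1}. Finally, $\sS_k\Psi$ is constant on cells of generation $k+1$, so
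\[
\|\sD\sS_k\Psi\|_t=\|\sS_k\Psi\|_{k+1} \lesssim \|\sS_k\Psi\|_k \lesssim \mathfrak e_k. \qedhere
\]
\end{proof}

\section{A multi-parameter dyadic representation}\label{sec:repre}
In this section we prove Theorem \ref{thm:repre} for complete $\EE$.

\subsection{Dyadic reductions}
Choose $N_0$ so that all $F_e$ are constant on standard dyadic cubes of side $2^{-N_0}$. Then $\Lambda(\Pi)=\int H_{N_0}\Pi$. For $M>|N_0|$, put $\widetilde K:=\sum_{k=-M}^{N_0-1}K_k$. Lemma \ref{lem:K} gives, for every $\omega$,
\begin{equation}\label{trunc}
\Lambda(\Pi)=\int \widetilde K\,\Pi+O(2^{-Mm}\|\Pi\|_{L^1}), \qquad |\widetilde K| \le C_{M,N_0}\Omega_0.
\end{equation}
It therefore suffices to bound $\mathbb E_\omega|\int \widetilde K\,\Pi|$ uniformly in $M$.

Let $\sZ_\emptyset:=1$, and $\sZ_A:=1-\sD_{A^c}$ for $\emptyset \ne A \subset [r]$.

\begin{lemma}\label{lem:id}
With $R:=[r] \setminus (A \cup \{i\})$, we have in $L^1(\Omega_0\,dx)$
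\begin{equation}\label{id}
\Pi=\sum_{\sigma=(k,i)}\ \sum_{A \subset [r] \setminus \{i\}}\sZ_A\,\sP_\sigma^A\big(\sS_k^i+\sP_k^i\sD_R\big)\sE_\sigma^R\,\Pi.
\end{equation}
\end{lemma}

\begin{proof}
We first dispose of convergence. The operators $\sP_k^j$ and $\sS_k^j$ annihilate $\Pi$ for $k \ge N_0$. Apply to $\Pi$, in each class $j$, one of $\sE_{k_j}^j$, $\sP_{k_j}^j$, $\sS_{k_j}^j$, possibly followed by $\sD_j$. The result is at most $C_\Pi\prod_j\min\{1,2^{k_jn_j}\}$ in modulus. It vanishes unless each class $j$ contains a variable of size at most $C_\Pi\max\{1,2^{-k_j}\}$. Since $n_j \ge 2$, its norm in $L^1(\Omega_0\,dx)$ is at most $C_\Pi\prod_j\min\{1,2^{k_j}\}$. This justifies all limits and rearrangements below.

For $B \ne \emptyset$ and any time $\tau$, telescoping yields
\begin{equation}\label{tele}
\sE_\tau^B=\sum_{\sigma=(k,i)<\tau,\ i \in B}(\sS_k^i+\sP_k^i)\sE_\sigma^{B \setminus \{i\}}.
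\end{equation}
Let $Y_\emptyset:=\Pi$, and for $A \ne \emptyset$ let
\[
Y_A:=\sum_{\tau=(l,j),\ j \in A}\sZ_A\,\sP_\tau^{A \setminus \{j\}}\sP_l^j\,\sE_\tau^{A^c}\Pi.
\]
Then $Y_{[r]}=0$, because $\sZ_{[r]}=0$. We claim that, for $A \ne [r]$,
\begin{equation}\label{YA}
Y_A=\sum_{\sigma=(k,i),\ i \notin A}\sZ_A\,\sP_\sigma^A(\sS_k^i+\sP_k^i)\sE_\sigma^R\,\Pi.
\end{equation}
For $A=\emptyset$ this is \eqref{tele}. Otherwise, insert \eqref{tele} with $B=A^c$ into $Y_A$, and observe that
\[
\sum_{\tau=(l,j)>\sigma,\ j \in A}\sP_\tau^{A \setminus \{j\}}\sP_l^j=\sP_\sigma^A,
\]
by sorting the terms of $\sP_\sigma^A$ according to their earliest time.

In \eqref{YA}, write $\sP_k^i=\sP_k^i\sD_R+\sP_k^i(1-\sD_R)$. Since $\sD_{A^c}\sD_R=\sD_{A^c}$, we have $\sZ_A(1-\sD_R)=1-\sD_R=\sZ_{A \cup \{i\}}$. Hence $\sum_{|A|=p}Y_A-\sum_{|A|=p+1}Y_A$ is the part of \eqref{id} with $|A|=p$. Sum over $0 \le p<r$.
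\end{proof}

Fix $\sigma=(k,i)$ and $A$. Expand $\sP_\sigma^A$ into the products $\prod_{j \in A}\sC_{l_j}^{u_j}\Delta_{l_j}^{u_j}$, where $u_j \in V_j$ and $l_j \ge \sigma_j$, and expand $\sP_k^i$ into the $\sP_k^{u_i}$, $u_i \in V_i$. In the terms containing $\sP_k^{u_i}$, replace $\sC_{l_j}^{u_j}$ by $\sC_{\sigma_j}^{u_j}$, one class and one generation at a time. In this way \eqref{id} splits into functions $\sZ_A\Phi$, with $\Phi$ of the following three types:
\begin{align*}
\text{(I)}\quad &\Big(\prod_{j \in A}\sC_{l_j}^{u_j}\Delta_{l_j}^{u_j}\Big)\sS_k^i\,\sE_\sigma^R\Pi,\\
\text{(II)}\quad &(\sC_{s+1}^{u_h}-\sC_s^{u_h})\Delta_{l_h}^{u_h}\Big(\prod_{j \in A \setminus \{h\}}\sC_{s_j}^{u_j}\Delta_{l_j}^{u_j}\Big)\sP_k^{u_i}\sD_R\sE_\sigma^R\Pi,\\
\text{(III)}\quad &\Big(\prod_{j \in A}\sC_{\sigma_j}^{u_j}(1-E_{\sigma_j}^{u_j})\Big)\sP_k^{u_i}\sD_R\sE_\sigma^R\Pi.
\end{align*}
In (II) we have $h \in A$ and $\sigma_h \le s<l_h$, while $s_j=\sigma_j$ for $j<h$ and $s_j=l_j$ for $j>h$. In (III) the sums over the $l_j$ have been carried out.

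\subsection{Shifts}\label{sec:shifts}
Let $\Phi$ be of type (I) or (II). Let $l$ be the largest of $k$ and the $l_j$, and put $\lambda:=l-k$. For given $k$ and $\lambda$ there are $O((1+\lambda)^r)$ such terms.

The function $\sZ_A\Phi$ is constant on cells of generation $l+1$, and $E_l^V\sZ_A\Phi=0$. For $A=\emptyset$ the latter follows from $\sE_k^i\sS_k^i=0$; otherwise it comes from a factor $\Delta_l^{u_j}$. Thus only $K_l$ can contribute to $\int \widetilde K\,\sZ_A\Phi$. If $A \ne \emptyset$, then $\Phi$ is constant on the cells of generation $k+1$ in $X_{A^c}$. So $\sZ_A\Phi$ vanishes on those cells which meet $\{\rho_{A^c}=0\}$, and Lemma \ref{lem:ecc} applies. Moreover, $\Phi$ involves only generations $\ge k$. Lemmas \ref{lem:K}--\ref{lem:good} now give
\begin{equation}\label{two}
\mathbb E_\omega\bigg|\int \widetilde K\,\sZ_A\Phi\bigg| \lesssim \sum_{\kappa \ge 2}2^{-\delta(\lambda+\kappa)}\,\mathbb E_\omega\big(\|\Phi\|_{L^1(\mu_{k-\kappa})}+\|\sD_{A^c}\Phi\|_{L^1(\mu_{k-\kappa})}\big).
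\end{equation}

Put $L:=\lambda+\kappa+1$, and let $h:=i$ for type (I). Apply \eqref{passive} in every class other than $h$. When the variables of these classes are fixed, $\Pi=\prod_{v \in V_h}G_v(x_v)$ with $G_v:=\prod_{e \ni v}F_e(x_e)$. Hence Lemma \ref{lem:active} applies in the class $h$. It bounds both norms in \eqref{two} by $O(\kappa)$ expressions of the form
\[
\sum_{P \in \RR_k^a}|P|\fint_{P^\square}|\partial^u\partial^v\Pi|, \qquad u \ne v \in V_h.
\]
The vectors $a$ do not change when $k$, $s$ and all the $l_j$ are translated by the same integer. Summing over these translations, we obtain shift forms of complexity $L$. The total contribution of types (I) and (II) is therefore at most a constant times
\[
\sum_{\lambda \ge 0}\sum_{\kappa \ge 2}2^{-\delta(\lambda+\kappa)}(1+\lambda)^r\kappa\,\sup\mathbf S^{\lambda+\kappa+1}(\vec F) \lesssim \sum_{L \ge 1}2^{-\delta L/2}\sup\mathbf S^L(\vec F).
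\]

\subsection{Paraproducts}\label{sec:paras}
Let $\Phi$ be of type (III). Define the edge $e$ by $e_j:=u_j$ for $j \in A \cup \{i\}$ and $e_j:=o_j$ for $j \in R$. Let $e'$ be obtained from $e$ by replacing $u_i$ with $o_i$. Since $\sD_j\sE_s^j=E_s^{o_j}\sC_s^{o_j}$, in the notation of Definition \ref{def:para} we have
\[
\Phi(x)=(\sQ_k\Psi_k)(x_e), \qquad \sD_{A^c}\Phi(x)=(\sQ_k\Psi_k)(x_{e'}).
\]
By \eqref{marg}, the marginal of $\widetilde K$ on $e$ is $\tilde b_e:=(E_{N_0}-E_{-M})b_e$, and $\|\tilde b_e\|_{\BMO(\D)} \lesssim 1$. As $\sQ_k$ is self-adjoint,
\[
\int \widetilde K\,\sZ_A\Phi=\int_{\R^r}(\sQ_kb)\,\Psi_k,
\]
where $b=\tilde b_e$ if $A=\emptyset$, and $b=\tilde b_e-\tilde b_{e'}$ otherwise. The sum over $k$ of the absolute values is at most $\mathbf P_b(\vec F)$. There are boundedly many choices of $i$, $A$ and $e$, so Theorem \ref{thm:repre} follows for complete $\EE$. \qed

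\section{Boundedness of dyadic forms}\label{sec:forms}
In this section we prove Theorem \ref{thm:dyadic} for complete $\EE$. Fix a grid and $a \in \Z^r$, and write $\RR=\RR^a$. The functions $F_e$ are non-negative and bounded.

\subsection{A stopping time argument}
This subsection does not use completeness. Call $P \in \RR$ \emph{normal} if $\langle F_e^* \rangle_P \le 1$ for all $e$. In that case $\langle F_e^{d_e} \rangle_P \le 1$. The \emph{tree} $\T$ of a normal rectangle $P_0$ consists of those $P \in \RR$, $P \subset P_0$, for which every $P' \in \RR$ with $P \subset P' \subset P_0$ is normal.

\begin{lemma}\label{lem:stop}
Let $c_P(\vec F) \ge 0$ be homogeneous of degree one in each $F_e$. Suppose that $\sum_{P \in \T}|P|c_P(\vec F) \le C|P_0|$ for all $\vec F$ and all trees. Then $\sum_{P \in \RR}|P|c_P(\vec F) \lesssim C\mathcal N(\vec F)$ for step functions $F_e$.
\end{lemma}

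\begin{proof}
We may assume that no $F_e$ vanishes identically, so that $F_e^*>0$. Given $P_0 \in \RR$, divide each $F_e$ by $(2|\EE|\langle F_e^* \rangle_{P_0})^{1/(\theta d_e)}$. Then $P_0$ becomes normal, and its maximal non-normal subrectangles cover at most half of it. Repeat the procedure in each of them. Starting from all $P_0 \in \RR_{k_0}$, we obtain a family $\mathcal S$ whose members $P$ have pairwise disjoint subsets of measure at least $|P|/2$. Hence
\[
\sum_{k \ge k_0}\sum_{P \in \RR_k}|P|c_P(\vec F) \lesssim C\sum_{P \in \mathcal S}|P|\prod_e\langle F_e^* \rangle_P^{\frac{1}{\theta d_e}} \le 2C\mathcal N(\vec F).
\]
Let $k_0 \to -\infty$.
\end{proof}

\subsection{A truncated Bellman function}
For the rest of this section $\EE$ is complete, $\nu:=\min_jn_j$, and $F:=\sum_eF_e$.

The set $\EE$ splits into $d$ \emph{matchings} $\mathfrak c$, each consisting of $\nu$ pairwise disjoint edges. To see this, suppose that $n_1=\nu$, identify $V_j$ with $\{0,\dots,n_j-1\}$, and group the edges according to $(e_j-e_1 \bmod n_j)_{j \ge 2}$. The arithmetic--geometric mean inequality gives
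\begin{equation}\label{match}
\prod_{e \in \EE}F(x_e) \le \frac1d\sum_{\mathfrak c}\prod_{e \in \mathfrak c}F(x_e)^d.
\end{equation}

For any box $P=I_1 \times \dots \times I_r$, define
\[
\B(P):=\sum_W\sum_\pi\fint_{P^\square}\prod_{e \in \EE}F_{\pi(e)}(x_e) \, dx.
\]
Here $W=(W_1,\dots,W_r)$ runs over the tuples of non-empty sets $W_j \subset V_j$, and $\pi$ runs over all maps $V \to V$ with $\pi(V_j) \subset W_j$ for every $j$. We write $\pi(e):=(\pi(e_1),\dots,\pi(e_r))$. By \eqref{match},
\begin{equation}\label{Bup}
\fint_{P^\square}\Pi \le \B(P) \lesssim \langle F^d \rangle_P^\nu.
\end{equation}
In particular, there is $C_0 \ge 1$ such that $\B(P) \le C_0$ for all normal $P$.

Fix a class $h$ and put $y:=(x_v)_{v \notin V_h}$. The factors of $\prod_eF_{\pi(e)}(x_e)$ with $e_h=v$ multiply to a function $G_{\pi(v)}^\pi(x_v,y)$, where $G_w^\pi$ depends only on $w$ and on $\pi|_{V \setminus V_h}$. Summing over $\pi|_{V_h}$ and integrating in the variables of $V_h$, we get
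\begin{equation}\label{norm}
\B(P)=\|\gamma_{I_h}\|_{L^{n_h}(Z)}^{n_h}, \qquad \gamma_I:=\sum_{w \in W_h}\fint_IG_w^\pi(t,y) \, dt \ge 0.
\end{equation}
Here $Z$ is the space of triples $(y,W,\pi|_{V \setminus V_h})$. It carries normalized Lebesgue measure in $y \in \prod_{j \ne h}I_j^{V_j}$ and counting measure in the other two entries. It does not depend on $I_h$.

Let $C_1:=(C_0+1)^{|V|}$, and define
\[
\psi(t):=\begin{cases}t, & 0 \le t \le C_1,\\ C_1+\nu C_1\big((t/C_1)^{1/\nu}-1\big), & t>C_1,\end{cases}
\qquad \mathcal V(P):=\psi(\B(P)).
\]
The function $s \mapsto \psi(s^\nu)$ is $s^\nu$ continued by a tangent line. So $s \mapsto \psi(s^n)$ is convex and increasing for every $n \ge \nu$. By \eqref{norm} and Jensen's inequality, \emph{the average of $\mathcal V$ does not decrease when any one side of $P$ is subdivided}. On the other hand, $\psi(t) \lesssim t^{1/\nu}$, and \eqref{Bup} yields the linear bound
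\begin{equation}\label{Vup}
0 \le \mathcal V(P) \lesssim \langle F^d \rangle_P.
\end{equation}
This bound is what allows us to telescope beyond the end of a tree.

Fix $L \ge 1$, and write $n:=n_h$ and $I:=I_h$. Let $\operatorname{avg}_J$ denote the average over the dyadic intervals $J \subset I$ with $|J|=2^{-L}|I|$. With $G_v:=\prod_{e \ni v}F_e(x_e)$, define the following functions of $y$:
\[
g_v:=\langle G_v \rangle_I, \qquad g:=\sum_{v \in V_h}g_v, \qquad \eta_{v,J}:=\langle G_v \rangle_J-g_v.
\]
Finally, put
\[
\alpha(P):=\operatorname{avg}_J\bigg(\sum_{v \in V_h}\fint \eta_{v,J}^2\,g^{n-2} \, dy\bigg)^{1/2}.
\]

\begin{lemma}\label{lem:Bell}
For every tree $\T$ with top $P_0$, we have $\sum_{P \in \T}|P|\alpha(P)^2 \lesssim L|P_0|$.
\end{lemma}

\begin{proof}
Let $P_J$ be $P$ with the side $I$ replaced by $J$, and let
\[
\Gamma(P):=\operatorname{avg}_J\mathcal V(P_J)-\mathcal V(P) \ge 0.
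\]
Let $P_0 \in \RR_{k_0}$ and $\Sigma_k:=\sum_{P \in \RR_k,\,P \subset P_0}|P|\mathcal V(P)$. By \eqref{Vup}, $0 \le \Sigma_k \lesssim |P_0|$. Subdividing the other sides of $P_J$ as well, we obtain
\[
\sum_{P \in \RR,\,P \subset P_0}|P|\Gamma(P) \le \sum_{k \ge k_0}(\Sigma_{k+L}-\Sigma_k) \lesssim L|P_0|.
\]
It remains to prove that $\alpha(P)^2 \lesssim \Gamma(P)$ for normal $P$.

Write $\|\cdot\|$ for the norm of $L^n(Z)$. Put $\gamma:=\gamma_I$, $\zeta_J:=\gamma_J-\gamma$, and $\xi_J^2:=\int_Z\gamma^{n-2}\zeta_J^2$. The function
\[
\varphi_J(t):=\psi(\|\gamma+t\zeta_J\|^n)-\|\gamma\|^n-tn\int_Z\gamma^{n-1}\zeta_J
\]
is convex on $[0,1]$, and $\varphi_J(0)=0$. Since $\operatorname{avg}_J\zeta_J=0$, we have $\operatorname{avg}_J\varphi_J(1)=\Gamma(P)$.

Take $t:=(1+\|\zeta_J\|)^{-1}$. Then $\gamma+t\zeta_J \ge 0$ and $\|\gamma+t\zeta_J\|^n \le C_1$. For $p,q \ge 0$,
\[
q^n-p^n-np^{n-1}(q-p)=(q-p)^2\sum_{j=0}^{n-2}(j+1)p^jq^{n-2-j} \ge p^{n-2}(q-p)^2.
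\]
Thus $\varphi_J(t) \ge t^2\xi_J^2$, and convexity gives $\varphi_J(1) \ge \varphi_J(t)/t \ge \xi_J^2/(1+\|\zeta_J\|)$. By \eqref{Bup} and $n \ge \nu$,
\[
\|\zeta_J\| \le \B(P)^{1/n}+\B(P_J)^{1/n} \lesssim 1+\langle F^d \rangle_{P_J},
\]
so that $\operatorname{avg}_J\|\zeta_J\| \lesssim 1$. The Cauchy--Schwarz inequality now yields
\[
(\operatorname{avg}_J\xi_J)^2 \le \operatorname{avg}_J\varphi_J(1)\cdot\operatorname{avg}_J(1+\|\zeta_J\|) \lesssim \Gamma(P).
\]

Finally, we have $g^{n-2} \lesssim \sum_wg_w^{n-2}$, and for $w \ne v$,
\[
\eta_{v,J}^2\,g_w^{n-2} \le 2(\eta_{v,J}+\eta_{w,J})^2(g_v+g_w)^{n-2}+2\eta_{w,J}^2\,g_w^{n-2}.
\]
Both expressions on the right, and also $\eta_{v,J}^2g_v^{n-2}$, occur in the integral defining $\xi_J^2$. They correspond to $W_j=V_j$ for $j \ne h$, $\pi|_{V \setminus V_h}=\mathrm{id}$, and $|W_h| \le 2$. Hence $\alpha(P) \lesssim \operatorname{avg}_J\xi_J$.
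\end{proof}

\subsection{Shifts}
Let $u \ne v \in V_h$, and let $P$ be normal. By the Cauchy--Schwarz inequality in $y$,
\[
\fint_{P^\square}|\partial^u\partial^v\Pi| \le \operatorname{avg}_J\operatorname{avg}_{J'}\fint|\eta_{u,J}||\eta_{v,J'}|\,g^{n-2} \, dy \le \alpha(P)^2.
\]
Since $\fint g^n\,dy \le \B(P) \le C_0$, we also have $\fint_{P^\square}|\partial^u\Pi| \lesssim \alpha(P)$. Lemma \ref{lem:Bell} therefore gives
\begin{equation}\label{treeS}
\sum_{P \in \T}|P|\bigg[\fint_{P^\square}|\partial^u\partial^v\Pi|+\Big(\fint_{P^\square}|\partial^u\Pi|\Big)^2\bigg] \lesssim L|P_0|.
\end{equation}
In a complete hypergraph, two vertices lying in no common edge belong to the same class. So Lemma \ref{lem:stop} proves the first estimate of Theorem \ref{thm:dyadic}.

\subsection{Paraproducts}
Let $i$, $A$, $e$ be as in Definition \ref{def:para}, and let $\|b\|_{\BMO(\D)} \le 1$. Take $a_j:=\sigma_j-k \in \{0,1\}$, $h:=i$ and $L:=1$. Write $\beta_k:=|\sQ_kb|$ and $\T_k:=\T \cap \RR_k$, where $\T$ is a tree with top $P_0 \in \RR_{k_0}$. By Lemma \ref{lem:stop}, it suffices to prove
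\begin{equation}\label{treeP}
\sum_k\sum_{P \in \T_k}\int_P\beta_k|\Psi_k| \lesssim |P_0|.
\end{equation}

Let $S:=(\sum_{k \ge k_0}\beta_k^2)^{1/2}$ and $b_0:=(b-\langle b \rangle_{P_0})\mathbf 1_{P_0}$. On $P_0$ we have $\beta_k \lesssim \M(\Delta_k^{(i)}b_0)$ for $k \ge k_0$. Also, $P_0$ lies in a cell of comparable measure. The Fefferman--Stein inequality, the martingale square function inequality and the John--Nirenberg inequality give
\begin{equation}\label{JN}
\int_{P_0}S^p \lesssim_p \|b_0\|_{L^p}^p \lesssim_p |P_0|, \qquad 1<p<\infty.
\end{equation}

On $P \in \T_k$, the function $\beta_k$ does not depend on the $i$-th coordinate, and $|\eta_{e_i,J}|$ is the same for both halves $J$. Hence
\[
\fint_P\beta_k|\Psi_k| \le \fint \beta_k|\eta_{e_i,J}|\,g^{n-1} \, dy \le \alpha(P)\bigg(\fint \beta_k^2\,g^n \, dy\bigg)^{1/2}.
\]
For $f \in \EE$ and $z \in P=\prod_jI_j \in \RR_k$, let $\phi_{f,k}(z)$ be obtained from $F(z)^d$ by averaging over $I_j$ in each coordinate $j$ with $f_j \ne e_j$. By \eqref{match},
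\[
\fint \beta_k^2\,g^n \, dy \lesssim \fint_{P^\square}\beta_k(x_e)^2\prod_{f \in \EE}F(x_f) \, dx \lesssim \sum_{\mathfrak c}\fint_P\beta_k^2\prod_{f \in \mathfrak c}\phi_{f,k}.
\]
Fix a matching $\mathfrak c$, and put
\[
\Theta:=\sup_k\sum_{P \in \T_k}\mathbf 1_P\prod_{f \in \mathfrak c}\phi_{f,k}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:Bell}, \eqref{treeP} follows from $\int_{P_0}S^2\Theta \lesssim |P_0|$. In view of \eqref{JN} and H\"older's inequality, we only need
\begin{equation}\label{Theta}
\int_{P_0}\Theta^\theta \lesssim |P_0|.
\end{equation}

Let $\phi_{f,k}^*:=\max_{k_0 \le l \le k}\phi_{f,l}^\theta$ and $\phi_{f,k_0-1}^*:=0$. These functions increase with $k$, and
\[
\phi_{f,k}^* \le (\M F^d)^\theta \lesssim \sum_{f' \in \EE}F_{f'}^*.
\]
A tree contains all intermediate rectangles, so telescoping the products gives
\[
\Theta^\theta \le \sum_k\sum_{P \in \T_k}\mathbf 1_P\sum_{f \in \mathfrak c}(\phi_{f,k}^*-\phi_{f,k-1}^*)\prod_{f' \in \mathfrak c \setminus \{f\}}\phi_{f',k}^*.
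\]
On $P \in \RR_k$, both $\phi_{f,k}^*$ and $\phi_{f,k-1}^*$ depend only on the coordinates $j$ with $f_j=e_j$. For distinct $f \in \mathfrak c$ these sets of coordinates are disjoint. The average over $P$ of each product therefore factorizes, and $\langle \phi_{f',k}^* \rangle_P \lesssim 1$ because $P$ is normal. Consequently,
\[
\int_{P_0}\Theta^\theta \lesssim \sum_{f \in \mathfrak c}\sum_{k \ge k_0}\int_{P_0}(\phi_{f,k}^*-\phi_{f,k-1}^*) \lesssim \sum_{f' \in \EE}\int_{P_0}F_{f'}^* \lesssim |P_0|.
\]
This is \eqref{Theta}, and Theorem \ref{thm:dyadic} is proved for complete $\EE$. \qed

\section{Arbitrary bipartite graphs}\label{sec:graph}
Now let $r=2$, let $\EE$ be arbitrary, and let $d_e$ be given by \eqref{de}.

\subsection{Proof of Theorem \ref{thm:repre} for graphs}
For each vertex $u$, choose a neighbor $o(u)$. Let $\sD^u$ replace all variables of the class opposite to $u$ by $x_{o(u)}$. Apply \eqref{tele} with $B=\{1,2\}$, and write $\sP_k^u=\sP_k^u\sD^u+\sP_k^u(1-\sD^u)$. In the second part, apply \eqref{tele} again in the opposite class. With $j:=3-i$, this gives
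\[
\Pi=\sum_{\sigma=(k,i)}\bigg[\sS_k^i\sE_{\sigma_j}^j+\sum_{u \in V_i}\sP_k^u\sD^u\sE_{\sigma_j}^j+\sum_{u \in V_j}\sum_{l \ge \sigma_j}(1-\sD^u)\sP_l^u\Big(\sS_k^i+\sum_{v \in V_i}\sP_k^v\Big)\bigg]\Pi,
\]
with the same convergence as in Lemma \ref{lem:id}.

Set aside the terms $\Phi:=(1-\sD^u)\sP_l^u\sP_k^v\Pi$ in which $u$ and $v$ are not adjacent. The others split into the types (I)--(III) exactly as before. Section \ref{sec:shifts} uses neither completeness nor (H2). In Section \ref{sec:paras}, the only pairs that occur as $e$ or $e'$ are $\{u,o(u)\}$ and the adjacent pairs $\{u,v\}$, and these are edges of $\EE$. So both arguments apply unchanged.

For a term that was set aside, only $K_l$ contributes to $\int\widetilde K\Phi$, and Lemma \ref{lem:ecc} applies with $A=\{j\}$. Both $\sP_l^u\sP_k^v\Pi$ and its image under $\sD^u$ depend on one variable from each class. Therefore
\[
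\bigg|\int \widetilde K\Phi\bigg| \lesssim 2^{-\delta(l-k)}\|\sP_l^u\sP_k^v\Pi\|_{L^1(\R^2)} \le 2^{-\delta(l-k)}\|\Delta_l^u\Delta_k^v\Pi\|_{L^1(\mu_l^j \otimes \mu_k^i)}.
\]
For fixed $l-k$, the sum of the last norms over $k$ is a shift form of complexity $1$. Summing over $l-k \ge 0$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:dyadic} for graphs}
By Lemma \ref{lem:stop}, we may work on one tree $\T$. We use the following observation. Take any graph with at most $d(c)$ vertices in each class, and label its edges by functions from $\{F_e:e \in \EE_c\}$. Add vertices, and edges carrying the function $1$, to get a complete graph with $d(c)$ vertices in each class. Its number $d$ equals $d(c)$, and all $P \in \T$ remain normal. Hence \eqref{Bup}, \eqref{treeS} and \eqref{treeP} hold on $\T$ for the product attached to such a graph.

Write $\Pi=\prod_c\Pi_c$ according to the components. Averages over $P^\square$ factorize, and $\fint_{P^\square}\Pi_c \lesssim 1$ for $P \in \T$. Thus \eqref{treeP}, applied to the component of $e$, bounds the paraproduct forms. If $u$ and $v$ lie in different components, the shift form is bounded by the second term in \eqref{treeS} and the Cauchy--Schwarz inequality. If they lie in the same class and the same component, it is bounded by the first term.

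There remains the case where $L=1$ and $u,v$ are non-adjacent vertices of one component $c$, in opposite classes. Then $c$ is not complete. Write $\Pi_c=G_uG_vH$, where $H$ is the product over the edges of $c$ containing neither $u$ nor $v$. On $P^\square$, the functions $\eta_u:=|\partial^uG_u|$ and $\eta_v:=|\partial^vG_v|$ depend on neither $x_u$ nor $x_v$. We must show that
\begin{equation}\label{nonadj}
\sum_{P \in \T}|P|\fint_{P^\square}\eta_u\eta_vH \lesssim |P_0|.
\end{equation}

\noindent{\bf $\bullet$ Case 1: $d(c)=N(c)+1$.}
Use $\eta_u\eta_v \le \eta_u^2+\eta_v^2$. We have $\fint\eta_u^2H=\fint|\partial^u\partial^{u'}\Pi'|$, where $\Pi'$ belongs to the graph obtained from $c$ by deleting $v$ and adding a copy $u'$ of $u$. This graph has at most $d(c)$ vertices in each class, so \eqref{treeS} applies. The term $\eta_v^2H$ is symmetric.

\noindent{\bf $\bullet$ Case 2: $|\EE_c|=N(c)+1$ and $d(c)=N(c)$.}
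Being connected and not complete, $c$ is then acyclic, and its smaller class has two vertices. Exchanging $u$ and $v$ if necessary, we may call that class $\{v,v'\}$. The only neighbor of $u$ is $v'$, and exactly one vertex $w$ is adjacent to both $v$ and $v'$. Write $H=F_f(x_f)H'$, where $f$ is the edge joining $w$ and $v'$. The functions $\eta_u^2H'$ and $\eta_v^2$ depend on disjoint sets of variables. By the Cauchy--Schwarz inequality,
\[
\fint \eta_u\eta_vH \le \bigg(\fint \eta_u^2H'\bigg)^{1/2}\bigg(\fint \eta_v^2\bigg)^{1/2}\bigg(\fint F_f(x_f)^2H'\bigg)^{1/2}.
\]
The last integrand is a product of $\deg v' \le d(c)$ functions $F_e$, so its average is at most $1$ by H\"older's inequality. The first average is of the kind in \eqref{treeS} for a star with $\deg v'$ leaves, two of which are copies of $u$. The second is of that kind for the graph formed by two copies of $v$ and the neighbors of $v$. Both graphs have at most $d(c)$ vertices in each class. This proves \eqref{nonadj}. \qed

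\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:graph}}
We first check that $\sum_e1/d_e=\sum_c|\EE_c|/d(c)>1$ in Theorem \ref{thm:graph}. The ratio $|\EE_c|/d(c)$ is $1/2$ for a single edge and $1$ for any other star. It exceeds $1$ for every other component, since such a component has at least $N(c)+1$ edges. As $n_1,n_2 \ge 2$ and $|\EE| \ge 3$, the graph is neither one star nor two single edges. The claim follows.

Assume (H1) and (H2). By multilinearity we may take $F_e \ge 0$. Choose $\theta>1$ with $\theta d_e<p_e$ for all $e$. Theorems \ref{thm:repre} and \ref{thm:dyadic}, H\"older's inequality, and the boundedness of $\M$ on $L^p$ for $1<p \le \infty$ give
\[
|\Lambda(\Pi_{\vec F})| \lesssim \mathcal N(\vec F) \le \prod_e\big\|(\M F_e^*)^{\frac{1}{\theta d_e}}\big\|_{L^{p_e}} \lesssim \prod_e\|F_e\|_{L^{p_e}}.
\]

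Conversely, assume \eqref{bound} for some $p_e \in (1,\infty)$ with $\sum_e 1/p_e=1$. Taking all $F_e=\mathbf 1_Q$ gives (H1). Now fix $e$, and let $f$ be a step function with integral zero supported in a cube $Q$. Take $F_e=f$ and $F_{e'}=\mathbf 1_{9Q}$ for $e' \ne e$. Then $\Pi=f(x_e)\mathbf 1_{U_0}$, with $U_0$ as in \eqref{tail}. Hence \eqref{bound} and \eqref{tail} yield
\[
|\langle T_e1,f \rangle| \lesssim \|f\|_{L^{p_e}}|Q|^{1-1/p_e}.
\]
By duality, on $Q$ this functional is given by a function of $L^{p_e'}(Q)$ norm $O(|Q|^{1/p_e'})$, unique up to a constant. These functions patch together to $b_e \in \BMO(\R^r)$, which is (H2). \qed

\subsection{Proof of Corollary \ref{cor:BL}}
Since $\rho(x) \simeq |\mathfrak px|$, the functional $\Lambda(\Phi):=\int\mathcal K(\mathfrak px)\Phi(x)\,dx$ is an entangled singular integral with uniform constants. Each marginal $\int\mathcal K(\mathfrak px)\,dx_{V \setminus e}$ is constant, so (H2) holds with $b_e=0$.

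For a cube $Q$ of side $\ell$, we have $\Lambda(\mathbf 1_{Q^\square})=\ell^r\int\mathcal K(t)\chi(t/\ell)\,dt$, where
\[
\chi(t):=\prod_{j=1}^r\Big(1-\operatorname{diam}\big(\{0\} \cup \{t_v:v \in V_j \setminus \{o_j\}\}\big)\Big)_+.
\]
This function is Lipschitz and compactly supported, and $\chi(0)=1$. Fix $\chi_0 \in C_c^\infty(\R^m)$ with $\chi_0(0)=1$. The contribution of $\chi-\chi_0$ to the integral is $O(1)$ by the size condition. That of $\chi_0$ is at most $\|\widehat{\mathcal K}\|_\infty\|\widehat{\chi_0}\|_{L^1}$. Thus (H1) holds uniformly, and Theorem \ref{thm:main} applies. \qed

\end{document}
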